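\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sn}[1]{[\![#1]\!]}

\begin{document}

\title{Exactly quantized Hall conductivity from selective disorder of any strength in class A systems on bipartite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf The Hall conductivity of a disordered crystal is normally known exactly only when the states at the Fermi level are localized, and strong disorder is expected to bring it to zero. The Haldane model with disorder on a single sublattice has been reported to escape this picture and to become a metal with a non-quantized Hall conductivity \cite{CGLV16}. Here the dc Hall conductivity of that model is calculated exactly. For every nonzero disorder strength, every chemical potential and every positive temperature it equals $(e^2/h)[n(E_-)-n(E_+)]$, where $n$ is the Fermi function and $E_\pm$ are the energies of the clean sublattice at the two Dirac points. Nothing is assumed about localization. The low temperature response is therefore quantized, no amount of selective disorder removes the plateau, and the plateau transitions do not move. A trivial parent insulator with broken time reversal symmetry acquires the same plateau. The proof rests on a nonlocal mirror symmetry and on the vanishing of the Drude weight, which is also proved.}

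\section{Introduction}

In two dimensions and without time reversal symmetry (class A), disorder is believed to localize all states except those at isolated critical energies \cite{EM08}. When the Fermi level lies among localized states, the Hall conductivity is an integer multiple of $e^2/h$ \cite{BES94}. In a Chern insulator such as the Haldane model \cite{H88}, the critical energies drift together as the disorder grows and finally annihilate \cite{OAN07,GRC18}. For disorder on all sites, part of this picture is now a theorem: the Chern number vanishes at strong disorder, and localization fails somewhere on the way there \cite{PRR26}. The position of the transition is not known exactly.

Numerical work has found something different when only one sublattice is disordered. Such an imbalance favors the Chern insulator \cite{GCR15}, which was found to survive up to a disorder strength $W_c\sim50t$ \cite{CLV15}. Beyond that value, Castro, de Gail, L\'opez-Sancho and Vozmediano reported a metal with a non-quantized Hall conductivity that varies with the chemical potential, for both topological and trivial parent insulators \cite{CGLV16}. They later described it as a band of critical states \cite{CGLV19}. For related models with a potential on a sublattice of $\mathbb{Z}^d$, it is known rigorously that strong disorder localizes the states outside the spectrum of the clean sublattice, and that waves vanishing on the disordered sites obstruct localization \cite{ES14,HKK24}. Such waves have also been linked to superdiffusion \cite{HWRF25}. These analytical results do not determine the Hall response.

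The main result of this work is a closed formula for that response, Eq.~\eqref{main}, in the model of Ref.~\cite{CGLV16}. It confirms that a Hall effect persists at very strong disorder and that it also arises from a trivial insulator. It corrects the numerical picture in two respects: the low temperature dc value is an integer, and the plateau does not end at any $W_c$.

Several ideas used below have precedents. Symmetries that appear only after some sites are eliminated are known as latent symmetries \cite{RPM21}. Symmetries that hold on average \cite{FHEA14}, or only near the Fermi surface \cite{FS24}, are known to pin topological responses. The Berry curvature depends on where the orbitals are placed in the unit cell \cite{SR20}, and Andriyakhina, Lemut and Brouwer have argued that relaxation removes this dependence from the dc Hall conductivity \cite{ALB26}. Our argument uses an orbital displacement that depends on momentum and is singular. Its singularities supply the entire Hall effect. The treatment of the Drude weight builds on the rank one methods of Simon and Wolff \cite{SW86} and of Jak\v{s}i\'c and Last \cite{JL}.

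\section{Model and methods}
\label{sec_model}

We set $\hbar$, $k_B$, the lattice constant and the nearest neighbor hopping $t$ to one, and measure conductivities in units of $e^2/h$. The letter $C$ denotes constants that depend only on the clean Hamiltonian.

Sublattice $A$ is spanned by $\mathbf b_1=(1,0)$ and $\mathbf b_{2,3}=(-1/2,\pm\sqrt3/2)$. The $B$ neighbors of an $A$ site lie at $\bm\delta_1=(0,1/\sqrt3)$ and $\bm\delta_{2,3}=(\mp1/2,-1/(2\sqrt3))$. In the basis of plane waves $\ket{\bk,A}$, $\ket{\bk,B}$, built with the true site positions, the Haldane Hamiltonian is
\begin{equation}
H_0(\bk)=\begin{pmatrix}h_A&f\\ f^*&h_B\end{pmatrix},\qquad
f=-\sum_je^{i\bk\cdot\bm\delta_j},\qquad
h_{A,B}=\pm M-2t_2\sum_j\cos(\bk\cdot\mathbf b_j\pm\phi).
\end{equation}
The parameters $M$, $t_2$ and $\phi$ are arbitrary. The full Hamiltonian is
\begin{equation}
H=H_V=H_0+\sum_{\mathbf x\in A}V_{\mathbf x}\ket{\mathbf x}\bra{\mathbf x}.
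\end{equation}
Let $r$ be the reflection $(x,y)\to(x,-y)$, which maps sublattice $A$ onto itself, and let $V^r$ be the reflected potential. A \emph{symmetric ensemble} is a bounded random potential whose law is invariant under lattice translations and under $r$. \emph{Anderson disorder} is the special case of independent $V_{\mathbf x}$ with a common bounded density of compact support. It includes the uniform distribution on $[-W/2,W/2]$ used in Ref.~\cite{CGLV16}, for any $W>0$.

\emph{Dark states.} The function $f=|f|e^{i\theta}$ vanishes only at $\bK_\pm=\pm(4\pi/3,0)$, where $f(\bK_\pm+\bq)\simeq(\sqrt3/2)(\pm q_x-iq_y)$. Thus $\theta$ winds by $\mp2\pi$ around $\bK_\pm$, and $|\nabla\theta|\le C/q$. The waves $\ket{\bK_\pm,B}$ have no weight on $A$ and solve the Schr\"odinger equation for every $V$. We call them dark states. Their energies are
\begin{equation}
E_\pm=h_B(\bK_\pm)=-M+3t_2\cos\phi\pm3\sqrt3\,t_2\sin\phi .
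\end{equation}

\emph{A hidden mirror.} Put $\ket{\bk,\tilde B}=e^{-i\theta(\bk)}\ket{\bk,B}$. These vectors are periodic in $\bk$. The change of basis leaves the disorder untouched and turns $H_0$ into
\begin{equation}
\tilde H_0(\bk)=\begin{pmatrix}h_A&|f|\\ |f|&h_B\end{pmatrix}=\tilde H_0(r\bk).
\label{real}
\end{equation}
The last equality holds because $r$ permutes the $\mathbf b_j$ and $f(r\bk)=f(\bk)^*$. The unitary operator defined by $S\ket{\bk,A}=\ket{r\bk,A}$ and $S\ket{\bk,\tilde B}=\ket{r\bk,\tilde B}$ therefore satisfies $SH_{V^r}S^\dagger=H_V$. An ordinary mirror would forbid a Hall effect. This one does not, because it is singular at $\bK_\pm$.

\emph{The infinite system.} We use the formalism of Ref.~\cite{BES94}. An operator $O=O_V$ is covariant if translating $V$ translates $O$. Its disorder average $\mathbb E\,O$ is then periodic and has a Bloch matrix $\bar O(\bk)$, whose $BB$ element we call $N_O(\bk)$. The trace per unit area,
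\begin{equation}
\tau(O)=\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}\,\bar O(\bk),
\end{equation}
is cyclic and defines the Hilbert norm $\|O\|_2^2=\tau(O^\dagger O)$. With $\|O\|$ the operator norm, we have $|N_O|\le\|O\|$ and $\int|N_O|^2d^2k/(2\pi)^2\le\|O\|_2^2$. The derivation $\partial_jO=i[O,X_j]$ acts on $\bar O$ as $\partial/\partial k_j$, and the velocity is $v_j=\partial_jH$. The Liouvillian $\cL O=i[H,O]$ is anti-Hermitian with respect to $\|\cdot\|_2$.

At temperature $T$, chemical potential $\mu$ and relaxation rate $\eta$, the Kubo formula reads
\begin{equation}
\sigma_{jk}(\eta)=-2\pi\,\tau\big[v_j(\eta+\cL)^{-1}\partial_kF\big],\qquad
F=n(H),\qquad n(E)=\frac1{e^{(E-\mu)/T}+1}.
\label{kubo}
\end{equation}
The Hall conductivity is $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$, and the dc limit is $\eta\to0$.

In a symmetric ensemble the map $O_V\mapsto SO_{V^r}S^\dagger$ preserves products, fixes $H$, and preserves $\tau$, since it only sends $\bk$ to $r\bk$ in the basis $(A,\tilde B)$. The words even and odd will refer to this map. Let $\tilde v_j$ be the operator with matrix $\partial\tilde H_0/\partial k_j$ in that basis. Then $\tilde v_x$ is even and $\tilde v_y$ is odd. The physical velocity is
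\begin{equation}
v_j=\tilde v_j+u_j,\qquad
u_j=\partial_j\theta\begin{pmatrix}0&if\\-if^*&0\end{pmatrix}=i[H_0,a_j],\qquad
a_j=\partial_j\theta\begin{pmatrix}0&0\\0&1\end{pmatrix},
\label{split}
\end{equation}
where the matrices refer to the original basis.

The operator $u_j$ is bounded, but $a_j$ is not. For $\rho\le1/2$ let $\chi_\rho(\bk)$ be a smooth cutoff, radial around each Dirac point, with $\chi_\rho=0$ for $q<\rho$, $\chi_\rho=1$ for $q>2\rho$, and $|\nabla\chi_\rho|\le C/\rho$. Put $a_j^\rho=\chi_\rho a_j$. This operator acts only on $B$ and so commutes with the disorder. Hence $\cL a_j^\rho=\chi_\rho u_j$, and
\begin{equation}
\|a_j^\rho\|_2\le C\sqrt{\ln(1/\rho)},\qquad \|u_j-\cL a_j^\rho\|_2\le C\rho .
\label{cut}
\end{equation}
Since $\nabla\theta$ is integrable, $\tau(a_jO)=\int\partial_j\theta\,N_O\,d^2k/(2\pi)^2$ is defined for bounded $O$ and is the limit of $\tau(a_j^\rho O)$. Splitting the integral with $\chi_\rho$ gives
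\begin{equation}
|\tau(a_jO)|\le C\rho\,\|O\|+C\sqrt{\ln(1/\rho)}\,\|O\|_2 .
\label{abound}
\end{equation}

Two lemmas will be used repeatedly.

\begin{lemma}\label{dark}
For a bounded function $g$, any $\Delta>0$ and almost every $\bq$,
\begin{equation}
|N_{g(H)}(\bK_\pm+\bq)-g(E_\pm)|\le\sup_{|E-E_\pm|<\Delta}|g(E)-g(E_\pm)|+\frac{Cq^2}{\Delta^2}\sup|g| .
\end{equation}
\end{lemma}
\begin{proof}
A normalized wave packet $\psi$ on $B$, with momenta within $q$ of $\bK_\pm$, obeys $\|(H-E_\pm)\psi\|\le Cq$ for every $V$. By Chebyshev's inequality its spectral weight at $|E-E_\pm|\ge\Delta$ is at most $Cq^2/\Delta^2$. The bound therefore holds for $\mathbb E\bra\psi g(H)\ket\psi$, which is the average of $N_{g(H)}$ over the momentum distribution of $\psi$. That distribution is arbitrary within the disk.
\end{proof}

\begin{lemma}\label{vortex}
Let $N(\bk)$ be periodic, have a square integrable gradient, and tend to $N_\pm$ at $\bK_\pm$. Then
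\begin{equation}
I(N)\equiv\lim_{\rho\to0}\frac1{2\pi}\int d^2k\,\chi_\rho\,\nabla\theta\times\nabla N=N_--N_+ .
\end{equation}
\end{lemma}
\begin{proof}
Integration by parts turns the integrand into $N\,\nabla\chi_\rho\times\nabla\theta$. The factor $\nabla\chi_\rho\times\nabla\theta$ lives on two shrinking annuli around $\bK_\pm$. Its integrals over them are $\mp2\pi$, and the integral of its modulus stays bounded.
\end{proof}

\section{Warming up: A finite sample on a torus}
\label{sec_torus}

The mechanism is already visible in a sample of $d\times d$ cells with twisted boundary conditions \cite{NTW85}. A twist shifts the $d^2$ allowed momenta by a common vector $\bm\kappa$. Fill the lowest $N_e$ levels, and suppose that they are separated from the next level at every twist, so that their Chern number is defined. It is $\nu=(2\pi)^{-1}\int\Omega\,d^2\kappa$, where $\Omega=\nabla\times\mathcal A$ and $\mathcal A=-i\sum_l\langle\psi_l|\nabla_{\bm\kappa}\psi_l\rangle$. Here the $\psi_l$ are vectors of plane wave amplitudes that form a locally smooth orthonormal basis of the filled states.

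At one twist $\bK_+$ is an allowed momentum, and its dark state is either filled or empty. The same holds for $\bK_-$. Call these occupations $n_\pm\in\{0,1\}$.

\begin{theorem}\label{torus}
For any size $d$ and any potential $V$ on $A$ for which $\nu(V)$ is defined, $\nu(V^r)$ is also defined and
\begin{equation}
\nu(V)+\nu(V^r)=2(n_--n_+).
\end{equation}
\end{theorem}
\begin{proof}
Let $N(\bk)$ be the occupation of $\ket{\bk,B}$ at the twist for which $\bk$ is allowed. It is smooth and periodic, with $N(\bK_\pm)=n_\pm$. Let $\tilde{\mathcal A}$ and $\tilde\Omega$ be computed from the amplitudes in the basis $(A,\tilde B)$. The two sets of $B$ amplitudes differ by the factor $e^{-i\theta}$. Away from the dark twists this gives
\begin{equation}
\mathcal A=\tilde{\mathcal A}-\sum_{\bk}N\nabla\theta,\qquad
\Omega=\tilde\Omega+\sum_{\bk}\nabla\theta\times\nabla N,
\end{equation}
with sums over the allowed momenta. As the twist varies, these momenta cover the Brillouin zone once. By Lemma~\ref{vortex},
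\begin{equation}
\nu(V)=\frac1{2\pi}\int\tilde\Omega_V\,d^2\kappa+n_--n_+ .
\end{equation}
By Eq.~\eqref{real}, the Hamiltonians for $(V,\bm\kappa)$ and $(V^r,r\bm\kappa)$ differ in the basis $(A,\tilde B)$ only by a fixed relabeling of momenta. They have the same spectrum, and $r\bK_\pm=\bK_\pm$, so $n_\pm$ are the same for $V$ and $V^r$. Since $r$ reverses orientation, $\tilde\Omega_{V^r}(r\bm\kappa)=-\tilde\Omega_V(\bm\kappa)$, and the two integrals cancel.
\end{proof}

Now let $N_e$ be the number of levels below $\mu\ne E_\pm$ at zero twist, and let $d$ be a multiple of three. Both Dirac points are then allowed at zero twist, so $n_\pm=\Theta(\mu-E_\pm)$. The potentials $V$ and $V^r$ are equally likely. Hence the mean Chern number, over the samples for which it is defined, is exactly
\begin{equation}
\nu_0(\mu)=\Theta(\mu-E_-)-\Theta(\mu-E_+)
\label{nu0}
\end{equation}
for every $W$. For other $d$ the same holds when $|\mu-E_\pm|>C/d$, because a twist moves each level by at most $C/d$.

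\section{Main results}
\label{sec_results}

The same value is found in the transport of the infinite system, with no condition on the spectrum.

\begin{theorem}\label{hall}
For Anderson disorder of any strength on sublattice $A$, and for all $M$, $t_2$, $\phi$, $\mu$ and $T>0$,
\begin{equation}
\lim_{\eta\to0}\sigma_H(\eta)=n(E_-)-n(E_+).
\label{main}
\end{equation}
\end{theorem}

As $T\to0$ this becomes the integer $\nu_0(\mu)$ for all $\mu\neq E_\pm$. For the topological parameters of Ref.~\cite{CGLV16} ($M=0$, $\phi=\pi/2$, $t_2=0.1t$), the Hall conductivity has magnitude $e^2/h$ for $|\mu|<3\sqrt3\,t_2\simeq0.52t$ and vanishes outside this window, at every $W>0$. In the trivial case $|M|>3\sqrt3\,|t_2\sin\phi|$, the plateau has the same width and is displaced by $-M$. It then lies inside a band of the clean insulator.

Theorem~\ref{hall} follows from Propositions~\ref{bound} and \ref{drude} below. The first shows that only a Drude peak in the longitudinal conductivity can spoil Eq.~\eqref{main}. The second shows that there is no such peak.

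\subsection{Any symmetric ensemble: The Hall conductivity up to a Drude term}

\begin{proposition}\label{bound}
In a symmetric ensemble put $\epsilon=\eta\,[1+\sigma_{xx}(\eta)+\sigma_{yy}(\eta)]$. If $\epsilon\le1/2$, then
\begin{equation}
\big|\sigma_H(\eta)-n(E_-)+n(E_+)\big|\le C_T\sqrt{\epsilon\ln(1/\epsilon)},
\label{error}
\end{equation}
where $C_T$ depends on $T$ and $H_0$ but not on the disorder.
\end{proposition}
\begin{proof}
Write $n'(E)=\int ds\,\hat g(s)e^{isE}$, where $\int|\hat g|\,ds=1/(4T)$, and define
\begin{align}
\cD O&=\int ds\,\hat g(s)\int_0^1d\lambda\;e^{i\lambda sH}Oe^{i(1-\lambda)sH},\\
\cM O&=\frac{\eta^2}{\eta^2-\cL^2}\,O=\frac\eta2\int ds\,e^{-\eta|s|}e^{isH}Oe^{-isH}.
\end{align}
Between energies $E$ and $E'$, these maps multiply $O$ by $[n(E)-n(E')]/(E-E')$ and by $\eta^2/[\eta^2+(E-E')^2]$. They are symmetric, commute with each other and with $\cL$, and obey $0\le-\cD\le1/(4T)$ and $0\le\cM\le1$. The integral forms show that also $\|\cD O\|\le\|O\|/(4T)$ and $\|\cM O\|\le\|O\|$. Duhamel's formula gives $\partial_jF=\cD v_j$ and $\cD\cL O=i[F,O]$.

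Inserting $(\eta+\cL)^{-1}=(\eta-\cL)(\eta^2-\cL^2)^{-1}$ in Eq.~\eqref{kubo}, we find
\begin{equation}
\eta\sigma_{jj}=-2\pi\tau(v_j\cM\cD v_j),\qquad
\sigma_H=\mathcal B(v_x,v_y),\qquad
\mathcal B(Y,Z)=2\pi\tau\Big[Y\frac{\cL\,\cD}{\eta^2-\cL^2}Z\Big].
\label{parts}
\end{equation}
The form $\mathcal B$ is antisymmetric. It is also invariant under the hidden mirror, so $\mathcal B(\tilde v_x,\tilde v_y)=0$. With $z_j=v_j-u_j/2$, Eq.~\eqref{split} then yields
\begin{equation}
\sigma_H=\mathcal B(u_x,z_y)-\mathcal B(u_y,z_x).
\label{polar}
\end{equation}
In the first argument, replace $u_j$ by $\cL a_j^\rho$, move $\cL$ to the other factor, and let $\rho\to0$ using Eq.~\eqref{cut}. For bounded $Z$ the result is
\begin{equation}
\mathcal B(u_j,Z)=2\pi\tau\big[a_j(1-\cM)\cD Z\big].
\end{equation}

Consider the terms without $\cM$. The operator $\cD u_j$ is the limit of $i[F,a_j^\rho]$ in $\|\cdot\|_2$. The $BB$ element of $[\bar F(\bk),a_j^\rho(\bk)]$ is zero, so $N_{\cD u_j}=0$. Therefore $N_{\cD z_j}=\partial N_F/\partial k_j$, which is bounded, and these terms add up to $I(N_F)$. Lemmas~\ref{dark} and \ref{vortex} evaluate it, and we obtain the exact identity
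\begin{equation}
\sigma_H(\eta)=n(E_-)-n(E_+)-2\pi\big[\tau(a_x\cM\cD z_y)-\tau(a_y\cM\cD z_x)\big].
\label{identity}
\end{equation}

To bound the last bracket, take $\rho=\epsilon$ and note that $\eta\le\epsilon$. By Eq.~\eqref{parts},
\begin{equation}
\|\cM\cD v_j\|_2^2\le-\frac{\tau(v_j\cM\cD v_j)}{4T}=\frac{\eta\sigma_{jj}}{8\pi T}.
\end{equation}
Since $\|\cM\cL O\|_2\le\eta\|O\|_2/2$, Eq.~\eqref{cut} gives $\|\cM u_j\|_2\le C\eta\sqrt{\ln(1/\epsilon)}+C\epsilon\le C\sqrt\epsilon$. Hence $\|\cM\cD z_j\|_2\le C_T\sqrt\epsilon$, while $\|\cM\cD z_j\|\le C_T$. Equation~\eqref{abound} now gives Eq.~\eqref{error}.
\end{proof}

As a check, set $V=0$ and let $\eta\to0$. Then $\cM$ keeps only intraband elements, and Eq.~\eqref{identity} reduces to $(2\pi)^{-1}\sum_b\int n(E_b)\,\nabla\theta\times\nabla p_b\,d^2k$, where $p_b$ is the weight of band $b$ on $B$. This is the usual non-quantized Berry curvature formula. The clean crystal avoids Eq.~\eqref{main} because it is ballistic.

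\subsection{Anderson disorder: Absence of a Drude weight}

Fix a component $v=v_j$. Because $\cL$ is anti-Hermitian, the future and past averages
\begin{equation}
Q_\gamma^\pm=\gamma\int_0^\infty ds\,e^{-\gamma s}e^{\pm isH}ve^{\mp isH}=\gamma(\gamma\mp\cL)^{-1}v
\end{equation}
converge in $\|\cdot\|_2$, as $\gamma\to0$, to the \emph{same} operator $Q$, the projection of $v$ on the kernel of $\cL$. It commutes with $H$, and $\|Q\|\le\|v\|$. Along a suitable sequence of $\gamma$ the convergence is strong for almost every $V$. Since $\cM v=(Q_\eta^++Q_\eta^-)/2$, the Drude weight is $\lim_{\eta\to0}\eta\sigma_{jj}=-2\pi\tau(Q\cD v)$.

\begin{proposition}\label{drude}
For Anderson disorder, $Q=0$. Consequently $\epsilon\to0$ as $\eta\to0$.
\end{proposition}

The idea is that a velocity which is the same in the remote past and future cannot be altered by scattering at any one site. It must then depend on the energy alone, and rotation symmetry makes it vanish.

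Let $0$ be an $A$ site at the origin, and let $V'$ denote all potentials except $V_0$. Let $\cK$ be the closed span of the vectors $g(H)\ket0$. Put $G=(H-E-i\eta)^{-1}$ and $\psi=G\ket0/\|G\ket0\|$. We need three standard facts about rank one perturbations \cite{SW86,Y92}.
\begin{enumerate}
\item[(a)] The space $\cK$, the restriction of $H$ to $\cK^\perp$, and $\psi$ up to a phase do not depend on $V_0$.
\item[(b)] The spectral measure of $\ket0$, integrated over $V_0\in\mathbb R$, is Lebesgue measure. Its average over $V_0$ therefore has a bounded density $w(V',E)$.
\item[(c)] For $H'=H+\lambda\ket0\bra0$, the wave operators $U_\pm=\lim_{s\to\pm\infty}e^{isH'}e^{-isH}$ exist on the absolutely continuous subspace of $H$ and map it unitarily onto that of $H'$. The scattering operator $U_+^\dagger U_-$ is the identity on $(\cK^\perp)_{\rm ac}$. On $\cK_{\rm ac}$ it multiplies by $[1+\lambda G_{00}(E-i0)]/[1+\lambda G_{00}(E+i0)]$.
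\end{enumerate}

\begin{proof}
\emph{Step 1: $Q$ maps $\cK$ into itself almost surely.} Take two values of $V_0$ for which the strong convergence holds, with operators $H,Q$ and $H',Q'$. The velocity $v$ is the same for both. Averaging over the future gives $U_+^\dagger Q'U_+=Q$ on the absolutely continuous subspace, and averaging over the past gives $U_-^\dagger Q'U_-=Q$. Hence $Q$ commutes with $U_+^\dagger U_-$. The factor in (c) differs from one wherever ${\rm Im}\,G_{00}>0$, so $\cK_{\rm ac}$ is the closure of the range of $U_+^\dagger U_--1$. Thus $Q$ preserves $\cK_{\rm ac}$.

For the singular part we argue as in Ref.~\cite{JL}. The singular spectrum of $H$ on $\cK^\perp$ is carried by a set $\Sigma$ of zero Lebesgue measure, which by (a) does not depend on $V_0$. By (b), $1_\Sigma(H)$ annihilates $\cK$ for almost every $V_0$. If $\varphi$ lies in the singular part of $\cK$, then $Q\varphi$ has a singular spectral measure and $1_\Sigma(H)Q\varphi=0$. So $Q\varphi$ has no component in $\cK^\perp$.

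Since $H$ has simple spectrum on $\cK$, it follows that $Q$ acts there as a bounded function $q_V(H)$.

\emph{Step 2: $\psi$ is an approximate eigenvector of $Q$.} For $Y$ depending on $V$, $E$ and $\eta$, define the seminorm
\begin{equation}
\sn Y^2=\frac\eta\pi\,\mathbb E\int dE\,\|YG\ket0\|^2 .
\end{equation}
This is the mean of $\|Y\psi\|^2$ in a probability measure on $(V,E)$. If $Y$ is covariant and independent of $E$, Plancherel's theorem and the cyclicity of $\tau$ give, uniformly in $\eta$,
\begin{equation}
\sn Y^2=2\eta\int_0^\infty ds\,e^{-2\eta s}\,\mathbb E\|Ye^{-isH}\ket0\|^2\le C\|Y\|_2^2 .
\label{planch}
\end{equation}

For a bounded uniformly continuous function $h$, the integral $(\eta/\pi)\int dE\,\|[q_V(H)-h(E)]G\ket0\|^2$ tends to $\|(q_V-h)(H)\ket0\|^2$ as $\eta\to0$. For each $V$ this can be made arbitrarily small by the choice of $h$. Among all numbers $\alpha$, the norm $\|(Q-\alpha)\psi\|$ is smallest for $\alpha=\bra\psi Q\ket\psi$. Dominated convergence in $V$ therefore gives $\sn{Q-\bra\psi Q\ket\psi}\to0$.

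By Eq.~\eqref{planch}, replacing $\bra\psi Q\ket\psi$ with $\bra\psi Q_\gamma^+\ket\psi$ costs at most $C\|Q-Q_\gamma^+\|_2$. At fixed $\gamma$ the latter may in turn be replaced with $m=\bra\psi v\ket\psi$, because $\sn{e^{-isH}-e^{-isE}}^2=2(1-e^{-\eta|s|})\to0$. Letting $\gamma\to0$ last, we get $\sn{Q-m}\to0$. By (a), $m$ does not depend on $V_0$.

Next we show that $m$ has a limit. By (b), the average over $V_0$ of the measure $\bra0Q\,\delta(E-H)\ket0\,dE$ has a density $c\,w$, with $|c(V',E)|\le\|v\|$. The average over $V_0$ of $(\eta/\pi)\|G\ket0\|^2$, which we call $w_\eta$, is the convolution of $w$ with a Lorentzian. Likewise, the average of $(\eta/\pi)\bra0G^\dagger QG\ket0$ is the convolution of $cw$ with a Lorentzian. These convolutions converge to $w$ and $cw$ in $L^1$ with respect to $\mathbb E\int dE$. The second differs from $m\,w_\eta$ by at most $\sn{Q-m}$ in $L^1$. Hence $w_\eta(m-c)\to0$ in $L^1$, and since $m$ and $c$ are bounded,
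\begin{equation}
\sn{Q-c}\to0,\qquad \mathbb E\|Q\ket0\|^2=\sn Q^2=\mathbb E\int dE\,w\,c^2 .
\label{sharp}
\end{equation}

\emph{Step 3: $c=0$ almost everywhere on $\{w>0\}$.} Put $\cE_\pm=\{w>0,\ \pm c>0\}$. We first show that $\psi\to0$ weakly almost everywhere on these sets.

Suppose that $\|G\ket0\|$ stays bounded as $\eta\to0$. Then $G\ket0$ converges in norm to a vector $\varphi$ with $(H-E)\varphi=\ket0$. Let $X^R$ be the coordinate $X_j$ truncated at $\pm R$. Since $X^R\ket0=0$, we have $\bra\varphi[H,X^R]\ket\varphi=0$. Also $i[H,X^R]\to v$ strongly, so $\bra\varphi v\ket\varphi=0$, as in Ref.~\cite{S90}. Thus $m\to0$, which is excluded almost everywhere on $\cE_\pm$. On these sets $\|G\ket0\|$, which is monotonic in $\eta$, must therefore diverge. Each matrix element of $G$ has a finite limit for almost every $E$, so $\psi\to0$ weakly.

Assume now that $\cE_+\cup\cE_-$ has positive measure. The ensemble is invariant under rotation by $2\pi/3$ about the origin, and $(Q_x,Q_y)$ is a vector. Hence $\mathbb E\bra0Qg(H)\ket0=0$ for every $g$, that is, $\mathbb E(cw)=0$ for almost every $E$. So for a set of energies of positive measure, \emph{both} $\cE_+$ and $\cE_-$ have positive probability.

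Let $\Lambda\ni0$ be a finite set of $A$ sites, and split $V=(V_\Lambda,V_{\rm out})$. As $\Lambda$ grows, the probabilities of $\cE_\pm$ conditioned on $V_{\rm out}$ converge almost surely to the unconditioned ones, by reverse martingale convergence and Kolmogorov's zero--one law. We can therefore fix $\Lambda$ such that, for a set of $(V_{\rm out},E)$ of positive measure, both $\cE_+$ and $\cE_-$ contain a set of $V_\Lambda$ of positive Lebesgue measure.

Let $Y_\gamma$ be $Q_\gamma^+$ evaluated at $V_\Lambda=0$. By Duhamel's formula, $Y_\gamma-Q_\gamma^+$ is compact and norm continuous in $V_0$. On $\cE_\pm$ it therefore sends $\psi$ to zero in norm as $\eta\to0$, uniformly in $V_0$. Combining this with Eqs.~\eqref{planch} and \eqref{sharp}, and with $w_\eta\to w$ in $L^1$, we obtain
\begin{equation}
\limsup_{\eta\to0}\ \mathbb E\int dE\,1_{\cE_\pm}\,w\,\|(Y_\gamma-c)\psi\|^2\le C\|Q_\gamma^+-Q\|_2^2 .
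\end{equation}
Thus there is a sequence $(\gamma_l,\eta_l)$ along which $\|(Y_{\gamma_l}-c)\psi_l\|\to0$ almost everywhere on $\cE_\pm$. Let $\Pi_l$ be the projector on the positive spectrum of $Y_{\gamma_l}$. It does not depend on $V_\Lambda$, and almost everywhere
\begin{equation}
\|(1-\Pi_l)\psi_l\|\to0\ \text{ on }\cE_+,\qquad \|\Pi_l\psi_l\|\to0\ \text{ on }\cE_- .
\label{both}
\end{equation}

Fix $(V_{\rm out},E)$ for which each of these limits holds on a set of $V_\Lambda$ of positive measure. If $G^\Lambda$ is the resolvent at $V_\Lambda=0$, then $G\ket0=G^\Lambda(1+V_\Lambda G^\Lambda)^{-1}\ket0$, where the inverse is that of a $|\Lambda|\times|\Lambda|$ matrix. By Cramer's rule, $\psi_l$ is proportional to a vector $\Phi_l$ that is a polynomial in $V_\Lambda$ of degree at most $|\Lambda|$. Hence
\begin{equation}
p_l^+=\|\Pi_l\Phi_l\|^2,\qquad p_l^-=\|(1-\Pi_l)\Phi_l\|^2
\end{equation}
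are nonnegative polynomials of bounded degree. Rescale them so that $p_l^++p_l^-$ has maximum one on a cube containing the support of $V_\Lambda$. A subsequence converges to polynomials $p^\pm$ whose sum also has maximum one. But Eq.~\eqref{both} makes each of $p^+$ and $p^-$ vanish on a set of positive measure, and hence identically. This is a contradiction.

\emph{Step 4: from $A$ to the whole lattice.} By Eq.~\eqref{sharp} and covariance, $QP_A=0$ almost surely, where $P_{A,B}$ are the sublattice projectors. Then $QP_BHP_A=QHP_A=HQP_A=0$. The operator $P_BHP_A$ multiplies by $f^*(\bk)$, which vanishes at only two points, so its range is dense in the $B$ subspace. Therefore $Q=0$.
\end{proof}

This completes the proof of Theorem~\ref{hall}.

\subsection{Zero temperature: Chern number and critical energies}

Theorem~\ref{hall} takes the dc limit before $T\to0$. In a mobility gap one can work directly with the Fermi projector $P=\Theta(\mu-H)$, and the answer is the same. The usual localization condition is $\|\partial_jP\|_2<\infty$ \cite{BES94}.

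\begin{theorem}\label{chern}
(i) In a symmetric ensemble, if $\mu\ne E_\pm$ and $\|\partial_jP\|_2<\infty$ for $j=x,y$, then
\begin{equation}
-2\pi i\,\tau\big(P[\partial_xP,\partial_yP]\big)=\nu_0(\mu).
\end{equation}
(ii) For Anderson disorder of any strength, localization fails at $E_+$ and at $E_-$: for every open interval $J$ containing either energy and every $B$ site $\mathbf x$,
\begin{equation}
\sum_{\mathbf y}\ \sup_{\mu\in J}\ \mathbb E\,|\bra{\mathbf x}P\ket{\mathbf y}|=\infty .
\end{equation}
\end{theorem}
\begin{proof}
(i) Call $Z$ off-diagonal if $\|Z\|_2<\infty$ and $PZP=(1-P)Z(1-P)=0$. On such operators $\cL$ is injective, since it multiplies by $i(E-E')$ with $E$ and $E'$ on opposite sides of $\mu$. Differentiating $P^2=P$ and $[H,P]=0$ shows that $\partial_jP$ is the off-diagonal solution of $\cL Z=i[P,v_j]$.

Put $n_\pm=\Theta(\mu-E_\pm)$. For a bounded real function $b(\bk)$ supported near $\bK_\pm$,
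\begin{equation}
\|[P,bP_B]\|_2^2\le4\|(P-n_\pm)bP_B\|_2^2=4\int\frac{d^2k}{(2\pi)^2}\,b^2\,|N_P-n_\pm| .
\end{equation}
By Lemma~\ref{dark}, $|N_P-n_\pm|=O(q^2)$, which compensates $|\nabla\theta|^2$. Hence $i[P,a_j^\rho]$ converges in $\|\cdot\|_2$ to an off-diagonal operator $Z_j$, with $\cL Z_j=i[P,u_j]$ and $N_{Z_j}=0$. The difference $\partial_jP-Z_j$ is the unique off-diagonal solution of $\cL Z=i[P,\tilde v_j]$. It is therefore even for $j=x$ and odd for $j=y$.

The antisymmetric form $\beta(Y,Z)=-2\pi i\,\tau(P[Y,Z])$ vanishes on this pair. As in Eq.~\eqref{polar},
\begin{equation}
\beta(\partial_xP,\partial_yP)=\beta(Z_x,\partial_yP-Z_y/2)-\beta(Z_y,\partial_xP-Z_x/2).
\end{equation}
For off-diagonal $Z$, cyclicity gives $\beta(i[P,a_j^\rho],Z)=2\pi\tau(a_j^\rho Z)$. The right side is thus $I(N_P)$, which equals $n_--n_+$ by Lemma~\ref{vortex}.

(ii) By (b), the eigenprojector of $H$ at any fixed energy annihilates the $A$ sites almost surely. By the argument of Step 4 it then vanishes. So the averaged matrix elements of $P$ are continuous in $\mu$. If the sum were finite, $N_P(\bk)$ would be jointly continuous in $\bk$ and $\mu\in J$. Lemma~\ref{dark} would then give $N_P(\bK_\pm)=\Theta(\mu-E_\pm)$ for $\mu\ne E_\pm$, which contradicts continuity at $E_\pm$.
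\end{proof}

\section{Understanding the result: Side questions}
\label{sec_side}

\emph{Is there a metal?} The theorems do not decide whether the states at energies other than $E_\pm$ are localized, so they do not contradict the level statistics of Refs.~\cite{CGLV16,CGLV19}. They do exclude ballistic transport and a non-quantized anomalous Hall metal. They also exclude a band of critical states of the quantum Hall type, which would have a half-integer Hall conductivity. If the states at some energy between $E_-$ and $E_+$ are localized, Theorem~\ref{chern} makes the system a Chern insulator there. Two-parameter scaling \cite{EM08} predicts this outcome for an integer Hall conductivity, with a localization length that grows exponentially with the square of the conductance. That prediction is not proved here.

\emph{Why were non-integer values seen?} We can offer only an estimate. At large $W$, a $B$ wave decays into $A$ levels of density $1/W$ at the golden rule rate $\Gamma\simeq2\pi|f|^2/W$. Stronger disorder thus means a longer mean free path. A calculation at fixed size or fixed broadening eventually becomes ballistic, and the last term of Eq.~\eqref{identity} is then no longer small. This would mimic a loss of quantization at a finite $W_c$. Theorem~\ref{torus} provides a test without finite size corrections: one computes the Chern numbers of a sample and of its mirror image, on a mesh of twists fine enough to resolve the avoided crossings.

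\emph{Which kinds of disorder are covered?} Independence was used only in Proposition~\ref{drude} and Theorem~\ref{chern}(ii). The other arguments apply to binary and correlated potentials. They also apply to vacancies on $A$, because the projector on the remaining sites commutes with $a_j^\rho$ and with the change of basis on $B$. For any such symmetric ensemble, Eq.~\eqref{main} holds provided that $\eta\sigma_{jj}\to0$, and in particular whenever the dc conductivity is finite. Disorder on $B$ destroys both the dark states and the hidden mirror, and is not covered.

\emph{Which lattices are covered?} The proof of Theorem~\ref{hall} applies to any two-band model with finite range hopping under three conditions: $f$ has isolated simple zeros $\bK_i$; the functions $h_A$, $h_B$ and $|f|$ share a lattice reflection; and the model has a rotation symmetry about an $A$ site. If $\ell_i$ is the winding number of $f$ at $\bK_i$, the dc Hall conductivity is
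\begin{equation}
\sigma_H=\sum_i\ell_i\;n\big(h_B(\bK_i)\big).
\end{equation}
An example is the square lattice model of Ref.~\cite{CGLV19}, with $f=2t_1(\sin k_x-i\sin k_y)$ and $h_A=-h_B=M-2t_2(\cos k_x+\cos k_y)$. For Anderson disorder on orbital $A$,
\begin{equation}
\sigma_H=2n(-M)-n(-M-4t_2)-n(-M+4t_2).
\end{equation}
This model has two adjacent plateaus of opposite sign at every disorder strength.

\end{document}
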